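\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\bar u}

\begin{document}

\title[Universality of the Fox H-kernel]{Universality of the Fox H-kernel for $\theta$-deformed Cauchy chains and the Bures ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With Laguerre weights, the $\theta$-deformed Cauchy two-matrix model and Bures ensemble have hard edge limits given by Fox H-functions. These limits are shown to be universal. We treat Cauchy chains of any length, with a separate deformation parameter on each link. Apart from growth at infinity, the potentials need only be continuous, and H\"older at the origin with exponent above an explicit threshold. One constant $c\ge0$, read off from the global density, decides the outcome. If $c>0$ the correlation functions and kernels converge to Fox H limits, and if $c=0$ no eigenvalue remains on the hard edge scale. In the undeformed case this proves the universality conjecture of Bertola and Bothner whenever $c>0$.
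\end{abstract}
\maketitle

\section{Introduction}

Positive definite random matrices coupled by a Cauchy interaction were introduced by Bertola, Gekhtman and Szmigielski \cite{BGS09}, and extended from pairs to chains by Bertola and Bothner \cite{BB}. We consider the following $\theta$-deformation. There are $p\ge1$ levels, and level $s$ carries $N_s$ points $x^s_j>0$. For parameters $\theta_0,\dots,\theta_p>0$ and weights $w_s$, the eigenvalue probability density function (PDF) is proportional to
\begin{equation}\label{pdf}
\frac{\prod_{s=1}^p\Delta_{\theta_{s-1}}(x^s)\Delta_{\theta_s}(x^s)\prod_{j=1}^{N_s}w_s(x^s_j)}
{\prod_{r=1}^{p-1}\prod_{i,j}\big((x^r_i)^{\theta_r}+(x^{r+1}_j)^{\theta_r}\big)},
\qquad \Delta_\theta(x)=\prod_{i<j}(x_j^\theta-x_i^\theta).
\end{equation}
The factors containing $\theta_r$ will be called link $r$. The chain of \cite{BB} has all $\theta_r=1$ and all $N_s=N$.

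For weights which keep the spectrum away from the origin, the two-matrix model has the usual sine and Airy limits \cite{BGS13}. New behaviour occurs when the spectra reach the origin. For Laguerre weights and $p=2$, the hard edge limit was computed in \cite{BGS14} in terms of Meijer G-functions, and conjectured to be universal. Bertola and Bothner computed it for Laguerre weights and $p=3$. They conjectured its form for every $p$ and general real analytic potentials \cite[Conjecture 2.10]{BB}. We know of no proof for non-linear potentials, nor for linear ones when $p\ge4$.

Forrester and Li \cite{FL} introduced the case $p=2$, $(\theta_0,\theta_1,\theta_2)=(\theta,1,\theta)$ of \eqref{pdf}, together with the $\theta$-deformed Bures ensemble
\begin{equation}\label{bures}
\prod_{1\le i<j\le N}\frac{x_j-x_i}{x_j+x_i}\,(x_j^\theta-x_i^\theta)\prod_{j=1}^Nw(x_j).
\end{equation}
They related the two models, as had been done for $\theta=1$ in \cite{FK}, and found hard edge limits in the class of Fox H-functions. Their calculation rests on explicit biorthogonal polynomials, and so is confined to Laguerre weights.

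More is known for $p=1$, where \eqref{pdf} with $(\theta_0,\theta_1)=(1,\theta)$ is the Muttalib--Borodin ensemble. Universality of Borodin's hard edge kernel \cite{Bor} was proved for $\theta=1/2$ in \cite{KM}, for integer $1/\theta$ in \cite{Mo}, for integer $\theta$ in \cite{WZ}, and for all $\theta>0$ by Wang \cite{Wa}. These works use Riemann--Hilbert analysis, and assume an analytic potential and a regular equilibrium measure.

Here we prove hard edge universality for \eqref{pdf}, for all $p$ and all $\theta_r$, and for \eqref{bures}. No analyticity or convexity of the potentials is assumed, and nothing is assumed about the supports of the equilibrium measures. The results are Theorems \ref{main}, \ref{kernel} and \ref{thmB}. Corollary \ref{corBB} deduces the conjecture of \cite{BB}.

The proof uses the fact that, in the variables $\log x$, every interaction in \eqref{pdf} is convex and attractive. After the global density has been analysed in Sections \ref{s:global} and \ref{s:origin}, this lets us pass from the global scale to the hard edge by an induction on scales (Section \ref{s:mono}). The limit is identified in Sections \ref{s:corr} and \ref{s:ker} by comparison with one solvable chain, whose levels have unequal sizes (Section \ref{s:solv}). Section \ref{s:bures} treats the Bures ensemble.

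Several of the ideas have precedents. Conditioning a log-gas on its outer points, and improving estimates scale by scale, come from Bourgade, Erd\H os and Yau \cite{BEY}. Monotonicity in boundary data is a basic tool for line ensembles \cite{CH}. Log-concavity and log-supermodularity of ordered Coulomb gases are discussed in \cite{BKM}. Our solvable chain is modelled on the $A_n$ Selberg integrals \cite{War}.

\section{$\theta$-deformed Cauchy chains with general weights}

Let $N\to\infty$ with $N_s/N\to m_s>0$, and take
\[
w_s(x)=x^{a_s}h_s(x)e^{-NV_s(x)}.
\]
Here $V_s$ and $h_s$ are continuous on $[0,\infty)$ and $\log h_s$ is bounded. We normalise by $V_s(0)=0$ and $h_s(0)=1$. Let $L$ be the symmetric tridiagonal $p\times p$ matrix with $L_{ss}=\theta_{s-1}+\theta_s$ and $L_{s,s+1}=-\theta_s$. Put
\begin{gather*}
T_s=\sum_{r=0}^{s-1}\frac1{\theta_r},\qquad \kappa=\frac1{T_{p+1}},\qquad \psi_s=\pi\kappa T_s,\qquad \beta_r=\sum_{l=1}^r(\theta_l-a_l-1),\\
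\Theta=\prod_{r=0}^p\theta_r^{1/\theta_r},\qquad b_s=\frac{\Theta^\kappa\sin\psi_s}{\pi\kappa},\qquad \theta_*=\min_r\theta_r>\kappa .
\end{gather*}
Our assumptions are:
\begin{itemize}
\item[(A1)] $\beta_r>\beta_t-\theta_t$ for $0\le r<t\le p$;
\item[(A2)] $\liminf_{x\to\infty}V_s(x)/\log x>(Lm)_s$ for each $s$;
\item[(A3)] $|V_s(x)|\le Cx^\gamma$ on $[0,1]$ for each $s$, with some $\gamma>\kappa$.
\end{itemize}
The first two make \eqref{pdf} integrable at $0$ and at $\infty$. When all $\theta_r=1$, (A1) reads $a_s+\dots+a_t>-1$ for $s\le t$. The correlation function of points $x_i$ on levels $s_i$ is written $\rho_N(s_1,x_1;\dots;s_k,x_k)$. Constants $C,c_1,c_2>0$ may change from line to line.

\begin{define}
Set
\[
f_s(z)=\frac{\prod_{r=s}^p\Gamma(1+(z-\beta_r)/\theta_r)}{\prod_{r=0}^{s-1}\Gamma((\beta_r-z)/\theta_r)}.
\]
Fix a real $\tau>\max_{r\ge1}(\beta_r-\theta_r)$ outside the progressions $\beta_r+\theta_r\Z$, and a small $\epsilon>0$. Let $\C'$ and $\C$ be the positively oriented boundaries of
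\[
\{\Re\zeta<\tau,\ |\Im\zeta|<1\}\quad\text{and}\quad\{\Re z>\min_r\beta_r-1,\ |\Re z-\tau|>\epsilon,\ |\Im z|<\tfrac12\}.
\]
The Fox H-kernel is
\begin{equation}\label{K}
\K_{st}(X,Y)=\int_{\C}\frac{dz}{2\pi i}\int_{\C'}\frac{d\zeta}{2\pi i}\,\frac{f_t(\zeta)}{f_s(z)}\frac{X^zY^{-\zeta}}{\zeta-z}
-\one_{s>t}\int_{\tau+i\R}\frac{d\zeta}{2\pi i}\,\frac{f_t(\zeta)}{f_s(\zeta)}\Big(\frac XY\Big)^{\zeta}.
\end{equation}
\end{define}

This does not depend on $\tau$. Indeed, moving $\tau$ across a pole of $1/f_s$ changes the double integral by a residue of $(X/Y)^\zeta f_t/f_s$. That residue vanishes if $s\le t$, and is cancelled by the last term if $s>t$. For $s\le t$, (A1) allows contours with $\Re\zeta<\Re z$, and so
\begin{equation}\label{fox}
\K_{st}(X,Y)=\int_0^1H^{s,0}_{0,p+1}\Big[yX\Big|\big(\tfrac{\beta_r}{\theta_r},\tfrac1{\theta_r}\big)_{r=0,\dots,p}\Big]\,
H^{p+1-t,0}_{0,p+1}\Big[yY\Big|\big(1-\tfrac{\beta_r}{\theta_r},\tfrac1{\theta_r}\big)_{r=p,\dots,0}\Big]\frac{dy}y .
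\end{equation}

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{enumerate}
\item[(i)] The measures $N^{-1}\sum_j\delta_{x^s_j}$ converge in probability to the minimiser $(\mu_s)$ of the energy \eqref{I}. There is a constant $c\in[0,\infty)$ such that, for every $s$,
\begin{equation}\label{c}
\mu_s([0,x])=(c+o(1))\,b_sx^\kappa,\qquad x\to0.
\end{equation}
If $m_1=\dots=m_p$ and every $V_s$ attains its minimum at $0$, then $c>0$.
\item[(ii)] Suppose $c>0$ and put $\sigma=(cN)^{1/\kappa}$. Then, locally uniformly on $(0,\infty)^k$,
\[
\lim_{N\to\infty}\sigma^{-k}\rho_N(s_1,X_1/\sigma;\dots;s_k,X_k/\sigma)=\det\big[\K_{s_is_j}(X_i,X_j)/X_j\big]_{i,j=1}^k .
\]
The joint law of any fixed number of the smallest $\sigma x^s_j$ on each level converges, to a limit independent of the $V_s,h_s,m_s$.
\item[(iii)] If $c=0$, then $N^{1/\kappa}\min_{s,j}x^s_j\to\infty$ in probability.
\end{enumerate}
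\end{theorem}

When all $N_s=N$, the Eynard--Mehta theorem \cite{EM} gives $\rho_N=\prod_iw_{s_i}(x_i)\det[K^N_{s_is_j}(x_i,x_j)]$, with the following kernel. Let $C_r(x,y)=\theta_r/(x^{\theta_r}+y^{\theta_r})$. For $0\le j<N$ put $\Phi_{j,1}(x)=x^{\theta_0j}$ and $\Phi_{j,s+1}=C_s(w_s\Phi_{j,s})$, where $C_s$ acts as an integral operator. Let $\{\Psi_{j,p}\}$ be the basis of ${\rm span}\{x^{\theta_pj}\}_{j<N}$ dual to $\{\Phi_{j,p}\}$ with respect to $w_p\,dx$, and put $\Psi_{j,t}=C_t(w_{t+1}\Psi_{j,t+1})$. Then
\[
K^N_{st}(x,y)=\sum_{j=0}^{N-1}\Phi_{j,s}(x)\Psi_{j,t}(y)-\one_{s>t}\,(C_{s-1}w_{s-1}\cdots w_{t+1}C_t)(x,y).
\]

\begin{theorem}\label{kernel}
Assume (A1)--(A3), $N_1=\dots=N_p=N$ and $c>0$. Then, locally uniformly on $(0,\infty)^2$,
\[
\lim_{N\to\infty}\sigma^{\beta_t-\theta_t-\beta_{s-1}}K^N_{st}(X/\sigma,Y/\sigma)=X^{-\beta_{s-1}}Y^{\beta_t-\theta_t}\K_{st}(X,Y).
\]
\end{theorem}

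\begin{remark}
For the model of \cite{FL} one has $\kappa=\theta/(\theta+2)$ and $(a_1,a_2)=(a,b)$. By \eqref{fox}, the limit for $(s,t)=(1,2)$ is $\theta\int_0^1y^{(a+b+1)/\theta-1}G^\theta_{\infty,a}(yX^\theta)G^\theta_{\infty,b}(yY^\theta)\,dy$ in the notation of that paper. This is the hard edge Christoffel--Darboux kernel found there for $V_1=V_2=x$.
\end{remark}

\begin{corollary}\label{corBB}
Let all $\theta_r=1$, $N_s=N$ and $h_s=1$, and assume (A1). Let the $V_s$ be real analytic on $[0,\infty)$, with $V_s(0)=0$ and $V_s(x)/\log x\to\infty$. If $c>0$, then Conjecture 2.10 of \cite{BB} holds, its constants being $c_0=c^{-p-1}$ and $\varpi_j=(p+1)(a_1+\dots+a_{j-1}+a_j/2)$. In particular it holds for $V_s(x)=x$ and every $p$.
\end{corollary}

\begin{proof}
The kernel of \cite{BB} is $\mathbb K_{j\ell}(x,y)=(w_j(x)w_\ell(y))^{1/2}K^N_{\ell j}(y,x)$. By Theorem \ref{kernel} it suffices to show that $\K_{\ell j}(\eta,\xi)=\xi\,\mathcal G^{(p)}_{j\ell}(\xi,\eta)$, where $\mathcal G^{(p)}$ is the Meijer G-kernel of \cite[Definition 2.9]{BB}.

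With $\Lambda(z)=\prod_{r=0}^p(z-\beta_r)$ we have $f_s(z+1)=(-1)^s\Lambda(z+1)f_s(z)$. In $X\K_{st}$ shift $z$ by one. In $Y\K_{st}$ use the abscissa $\tau+1$ and shift $\zeta$ by one. The single integrals then cancel, and
\[
\big((-1)^sX-(-1)^tY\big)\K_{st}(X,Y)=\iint\frac{dz\,d\zeta}{(2\pi i)^2}\frac{f_t(\zeta)}{f_s(z)}\,\frac{\Lambda(z)-\Lambda(\zeta+1)}{\zeta+1-z}X^zY^{-\zeta}.
\]
Since $\beta_r=-(a_1+\dots+a_r)$, the substitution $z=-u$, $\zeta=-1-v$ turns this into the formula defining $\mathcal G^{(p)}$, with both contours run upwards.
\end{proof}

By Theorem \ref{main}(iii), the condition $c>0$ is also necessary for the conjectured limit.

\subsection{The partition function and the global density}\label{s:global}

From now on we use the variable $u=\log x$. Define
\[
J_{ss}(u)=\log|1-e^{\theta_{s-1}u}|+\log|1-e^{\theta_su}|,\qquad J_{s,s+1}(u)=J_{s+1,s}(u)=-\log(1+e^{\theta_su}),
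\]
and $J_{st}=0$ otherwise. The function $J_{ss}$ is concave on each side of $0$, the others are concave on $\R$, and $|J_{st}(u)|\le Ce^{\theta_*u}$ for $u\le-1$. The function $B_{st}(u)=L_{st}u_+-J_{st}(u)$ is even, non-negative and integrable. A pair of points $(s,u),(t,v)$ contributes to \eqref{pdf} the factor $e^{-E_{st}(u,v)}$, where
\[
E_{st}(u,v)=B_{st}(u-v)-L_{st}\max(u,v)=-J_{st}(u-v)-L_{st}v .
\]
For measures $\mu_s$ of mass $m_s$ with $\int|u|\,d\mu_s<\infty$, put
\begin{equation}\label{I}
I(\mu)=\frac12\sum_{s,t}\iint E_{st}\,d\mu_s\,d\mu_t+\sum_s\int V_s(e^u)\,d\mu_s(u),\qquad R_s=\sum_tJ_{st}*\mu_t .
\end{equation}

\begin{proposition}\label{ldp}
Under (A1) and (A2), $I$ has a unique minimiser $\mu$. It has no atoms and its supports are bounded above. There are constants $\ell_s$ such that
\begin{equation}\label{EL}
R_s(u)\le V_s(e^u)+\ell_s\ \text{ for a.e. }u,\qquad R_s(u)\ge V_s(e^u)+\ell_s\ \text{ on }{\rm supp}\,\mu_s .
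\end{equation}
For each weak neighbourhood of $\mu$, the empirical measures lie outside it with probability at most $e^{-c_1N^2}$ for large $N$.
\end{proposition}

\begin{proof}
Let $q(n)=\frac12\langle n,Ln\rangle=\frac12\sum_{r=0}^p\theta_r(n_r-n_{r+1})^2$, where $n_0=n_{p+1}=0$. The matrix $L$ is positive definite, and $L^{-1}$ has non-negative entries. Let $n_s(u)$ be the number of points of level $s$ in $(-\infty,u]$, and put $\mathbf N=(N_s)$ and $e_s=a_s+1-L_{ss}/2$. We omit the $h_s$, which contribute a factor $e^{O(N)}$. Since $\max(u,v)=\int(\one_{y>0}-\one_{y\ge u}\one_{y\ge v})\,dy$, the PDF in the variables $u$ is proportional to $e^{-H}$, with
\begin{equation}\label{H}
H=\sum_{\rm pairs}B+\int_{-\infty}^0\big(q(n)+\langle e,n\rangle\big)+\int_0^\infty q(\mathbf N-n)
+\sum_{s,j}\Big(NV_s(e^{u^s_j})-((L\mathbf N)_s+e_s)(u^s_j)_+\Big).
\end{equation}
There is $\epsilon_0\in(0,1)$ with
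\begin{equation}\label{coer}
q(n)+\langle e,n\rangle\ge\epsilon_0\textstyle\sum_sn_s\qquad(n\in\Z_{\ge0}^p).
\end{equation}
To see this, bound the left side below by $\frac12\sum\theta_r|n_r-n_{r+1}|+\langle e,n\rangle$. That expression is additive over the intervals making up the sets $\{s:n_s\ge j\}$, $j\ge1$. On the indicator of $[s,t]$ it equals $\beta_{s-1}-\beta_t+\theta_t$, which is positive by (A1).

Write $F_s$ for the distribution function of $\mu_s$, and $U_s(u)=V_s(e^u)-(Lm)_su_+$. By (A2), $U_s\ge c_1u_+-C$. In the same way as \eqref{H},
\[
I(\mu)=\frac12\sum_{s,t}\iint B_{st}\,d\mu_sd\mu_t+\int_{-\infty}^0q(F)+\int_0^\infty q(m-F)+\sum_s\int U_s\,d\mu_s .
\]
We use this formula to extend $I$ to the compact set of all measures of masses $m_s$ on $[-\infty,\infty]$. It is infinite if there is mass at $\pm\infty$. Define $I_D$ by truncating $B_{st}$ and $U_s$ at height $D$, restricting the integrals of $q$ to $[-D,D]$, and multiplying $B_{st}$ by continuous compactly supported cut-offs in both variables, increasing to $1$. The $I_D$ are continuous and increase to $I$. Hence a minimiser exists.

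Let $\mu$ be any minimiser. It has no atoms because its energy is finite. The first variation of $I$ is given by the lower semicontinuous function
\[
Q_s(u)=V_s(e^u)+\sum_tB_{st}*\mu_t(u)+\int_u^0(LF)_s .
\]
Move a little mass from a bounded part of $\mu_s$, either to another such part or to Lebesgue measure on a bounded set. This shows that, for some constant $\ell_s'$, we have $Q_s\ge\ell_s'$ a.e.\ and $Q_s\le\ell_s'$ on the support. As $u\to\infty$, $Q_s\ge U_s-o(u)\to\infty$, so the support is bounded above.

For $u\le0$ put $A(u)=\int_u^0F$. Then $(LA)_s\le C$ at $0$ and on the support of $\mu_s$. On a gap of the support $(LA)_s$ is convex, because $F_s$ is constant and $F_{s\pm1}$ increase. On a gap extending to $-\infty$ it is increasing. Thus $LA\le C$ componentwise, so $A$ is bounded, and $\int|u|\,d\mu_s<\infty$. Now $Q_s-V_s(e^u)+R_s$ is constant, which gives \eqref{EL}.

Let $\nu$ be the difference of two minimisers. Then $\sum\iint E_{st}\,d\nu_sd\nu_t$ is the sum over $0\le r\le p$ of the logarithmic energies of the following signed measures: the image of $\nu_r$ under $x\mapsto x^{\theta_r}$, minus the image of $\nu_{r+1}$ under $x\mapsto-x^{\theta_r}$ (with $\nu_0=\nu_{p+1}=0$). Each has compact support and total mass zero, and is a difference of measures of finite energy. Its energy is therefore positive unless it vanishes \cite[Lemma I.1.8]{ST}. Evaluating $I$ at the midpoint of the two minimisers shows that $\nu=0$.

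The last assertion follows the usual scheme \cite{BG}. Truncating and mollifying $\mu$ gives bounded, compactly supported densities with energy arbitrarily close to $I(\mu)$. Jensen's inequality for independent samples from these gives $\log\int e^{-H}\ge-N^2I(\mu)-o(N^2)$. On the other hand, let $\hat\mu$ be the empirical measures, normalised to have masses $m_s$. For fixed $D$, \eqref{H} and \eqref{coer} give
\[
H\ge N^2I_D(\hat\mu)-o(N^2)+\epsilon_0\sum_{s,j}(|u^s_j|-D)_+ .
\]
On a closed set not containing $\mu$, compactness gives $\inf I_D>I(\mu)$ for large $D$. Integration completes the proof.
\end{proof}

\subsection{The global density near the origin}\label{s:origin}

For $0<z<\theta_*$, the transform $\hat J(z)=\int e^{-zu}J(u)\,du$ has entries
\[
\hat J_{ss}=\frac\pi z\Big(\cot\frac{\pi z}{\theta_{s-1}}+\cot\frac{\pi z}{\theta_s}\Big),\qquad \hat J_{s,s+1}=-\frac{\pi}{z\sin(\pi z/\theta_s)} .
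\]
If $y_s=\sin(\pi zT_s+\alpha)$ for $0\le s\le p+1$, the addition formula gives
\begin{equation}\label{trig}
y_s\cot\frac{\pi z}{\theta_{s-1}}-\frac{y_{s-1}}{\sin(\pi z/\theta_{s-1})}=\cos(\pi zT_s+\alpha)=-y_s\cot\frac{\pi z}{\theta_s}+\frac{y_{s+1}}{\sin(\pi z/\theta_s)} .
\end{equation}
In particular
\begin{equation}\label{null}
\hat J(\kappa)\,b=0 .
\end{equation}

\begin{proposition}\label{edge}
The asymptotic form \eqref{c} holds, with
\[
c=\frac{\kappa^2}{\pi\Theta^\kappa}\sum_{t=1}^p\sin\psi_t\int_\R R_t(v)e^{-\kappa v}\,dv .
\]
If the $m_s$ are equal and all $V_s\ge0$, then $c>0$.
\end{proposition}

\begin{proof}
We have $R_s(u)=\int_{-\infty}^u(LF)_s-\sum_tB_{st}*\mu_t(u)$. As $u\to-\infty$, it follows that $\limsup R_s(u)\le0$ and $\int_u^{u+1}R_s\to0$. By \eqref{EL}, $\ell_s\ge0$, with equality if ${\rm supp}\,\mu_s$ is unbounded below. If instead the support has a least point $u_0$, then $R_s<0$ on $(-\infty,u_0]$, since every term in $R_s$ is negative there. In both cases $R_s(u)\le|V_s(e^u)|$ for a.e.\ sufficiently negative $u$. Also $R_s\le C(1+u_+)$ everywhere. So (A3) gives
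\begin{equation}\label{Rplus}
\int(R_s)_+(v)\,e^{-\kappa v}\,dv<\infty .
\end{equation}

Introduce the positive functions
\[
g_{st}(u)=\frac1{4\pi^2}\log\frac{\cosh\kappa u-\cos(\psi_s+\psi_t)}{\cosh\kappa u-\cos(\psi_s-\psi_t)}
=\frac1{\pi^2}\sum_{n\ge1}\frac{\sin n\psi_s\sin n\psi_t}{n}e^{-n\kappa|u|}.
\]
Transform term by term, and use the sine series of the Dirichlet Green function on $(0,\pi)$. For $0<z<\kappa$ and $s\le t$ this gives
\[
\hat g_{st}(z)=\frac{\sin(\pi zT_s)\sin(\pi z(T_{p+1}-T_t))}{\pi z\sin(\pi z/\kappa)}.
\]
By \eqref{trig}, $\hat g\hat J=z^{-2}\,{\rm Id}$, that is, $g*J=u_+\,{\rm Id}$. We convolve with $\mu$, which is permitted since $\int|u|\,d\mu_s<\infty$, and integrate once. With $\tilde g(u)=\int_{-\infty}^ug$, the result is
\begin{equation}\label{green}
\int\tfrac12(u-v)_+^2\,d\mu_s(v)+\sum_t\tilde g_{st}*(R_t)_-(u)=\sum_t\tilde g_{st}*(R_t)_+(u).
\end{equation}
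All terms are non-negative. We have $\tilde g_{st}(u)\le Ce^{\kappa u}$, and $e^{-\kappa u}\tilde g_{st}(u)\to\sin\psi_s\sin\psi_t/(\pi^2\kappa)$ as $u\to-\infty$.

Multiply \eqref{green} by $e^{-\kappa u}$ and let $u\to-\infty$. By \eqref{Rplus} and Fatou's lemma, each $(R_t)_-e^{-\kappa v}$ is integrable. By dominated convergence, the first term then tends to
\[
\frac{\sin\psi_s}{\pi^2\kappa}\sum_t\sin\psi_t\int R_t(v)e^{-\kappa v}\,dv .
\]
The first two derivatives of $\int\frac12(u-v)_+^2d\mu_s$ are monotone, and the second is $F_s$. So the asymptotic relation may be differentiated twice, and \eqref{c} follows.

Now let the $m_s$ be equal and $V_s\ge0$. By \eqref{EL}, $R_s\ge0$ on ${\rm supp}\,\mu_s$. This rules out a least point $u_0$. On the closure of each gap $R_s$ is concave, and its slope at $+\infty$ is $(Lm)_s\ge0$. Hence $R_s\ge0$ everywhere. By \eqref{green} the $R_s$ do not all vanish a.e., so $c>0$.
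\end{proof}

Propositions \ref{ldp} and \ref{edge} prove Theorem \ref{main}(i).

\begin{remark}\label{sharp}
One cannot allow $\gamma=\kappa$ in (A3). Take equal $m_s$ and $V_s(x)=x^\kappa$. As above, $R_s\ge0$ and the supports are unbounded below. Concavity on the gaps gives $R_s(u)\ge e^{\kappa u}$ near $-\infty$. Then \eqref{green} and Fatou's lemma show that $\mu_s([0,x])/x^\kappa$ is unbounded.
\end{remark}

\subsection{A solvable chain}\label{s:solv}

Put $d_r=\lfloor(r+1)N/\theta_r\rfloor$ for $0\le r<p$, and consider the chain with
\[
N_s=d_0+\dots+d_{s-1},\qquad h_s=1,\qquad V_1=\dots=V_{p-1}=0,\qquad V_p(x)=x^{\theta_p}.
\]
Here $(Lm)_s=-1$ for $s<p$, so (A2) and (A3) hold. In this subsection $u=\log(\sigma_0x)$, where $\sigma_0=N^{1/\theta_p}\prod_{r<p}d_r^{1/\theta_r}$. Let
\[
\Gamma_d(y)=\frac{(d-1)!\,d^y}{y(y+1)\cdots(y+d-1)},\qquad
f^N_s(z)=\frac{\Gamma(1+(z-\beta_p)/\theta_p)}{\prod_{r=0}^{p-1}\Gamma_{d_r}((\beta_r-z)/\theta_r)}\prod_{r=s}^{p-1}\frac{\pi}{\sin(\pi(\beta_r-z)/\theta_r)} .
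\]
Define $\K^N$ by \eqref{K} with $f^N$ in place of $f$.

\begin{proposition}\label{solv}
For large $N$, the correlation functions of this chain in the variables $u$ are $\det[\K^N_{s_is_j}(e^{u_i},e^{u_j})]$. We have $\K^N\to\K$ locally uniformly. The constant $c$ of this chain is positive, and $\sigma_0\sim(cN)^{1/\kappa}$.
\end{proposition}

\begin{proof}
For the finite $N$ formulas we may assume, by continuity in the $a_s$, that the progressions $\beta_r+\theta_r\Z$ are disjoint. By the Cauchy--Vandermonde determinant formula, the PDF is proportional to a product of determinants, one for each link.
\begin{itemize}
\item For $0\le r<p$, the columns are indexed by the points $u$ of level $r+1$. The first $N_r$ rows (none if $r=0$) are $W_r(u-u^r_i)$, where $W_r(u)=\theta_re^{\beta_ru}/(1+e^{\theta_ru})$. The remaining rows, which we call new, are $e^{(\beta_r+\theta_rj)u}$ for $0\le j<d_r$.
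\item For $r=p$, the rows are $e^{(\theta_p-\beta_p+\theta_pj)u}\exp(-N(e^u/\sigma_0)^{\theta_p})$ for $0\le j<N_p$.
\end{itemize}
The poles of $1/f^N_s$ form the set $P_s=\{\beta_r+\theta_rj:r<s,\ 0\le j<d_r\}$. For $\lambda\in P_p$ define
\[
\Phi_{\lambda,s}(u)=\operatorname*{Res}_{z=\lambda}\frac{e^{zu}}{f^N_s(z)},\qquad
\Psi_{\lambda,t}(v)=\int_{\tau+i\R}\frac{d\zeta}{2\pi i}\frac{f^N_t(\zeta)e^{-\zeta v}}{\zeta-\lambda}.
\]
Then $\Psi_{\lambda,p}$ is a combination of the rows of link $p$, and $\int\Psi_{\lambda,p}(v)e^{zv}dv=f^N_p(z)/(z-\lambda)$. Hence $\int\Psi_{\lambda,p}\Phi_{\lambda',p}=\delta_{\lambda\lambda'}$.

For $\tau'\in(\beta_r-\theta_r,\beta_r+\theta_rd_r)$ away from the poles, let
\[
W_r^{\tau'}(u)=\int_{\tau'+i\R}\frac{d\zeta}{2\pi i}\frac{\pi e^{\zeta u}}{\sin(\pi(\beta_r-\zeta)/\theta_r)} .
\]
This equals $W_r$ for $\tau'<\beta_r$. In general $W_r^{\tau'}(\cdot-v)$ and $W_r(\cdot-v)$ differ by a combination of new rows, so the determinant of link $r$ is unchanged. We may therefore integrate over level $r$ by Andr\'eief's formula, with rows taken modulo the new rows, and with $\tau'$ chosen separately for each function to be integrated.

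Both $\tau$ and each $\lambda\in P_r$ are admissible values of $\tau'$, by (A1) and the choice of $d_r$. The choice $\tau'=\lambda$ takes $\Phi_{\lambda,r}$ to $\Phi_{\lambda,r+1}$. Let $W$ be the strictly triangular block operator whose $(s,t)$ entry, for $s>t$, is convolution with $W^\tau_t*\dots*W^\tau_{s-1}$. This is the single integral in \eqref{K}, and its transpose takes $\Psi_{\lambda,s}$ to $\Psi_{\lambda,t}$.

Insert $\prod_{s,j}(1+\varphi_s(u^s_j))$, with $\varphi_s$ bounded and compactly supported, and integrate the levels in order. Use $\tau'=\tau$ for all terms containing $\varphi$. The functions $\Phi$ are replaced by $(1-W\varphi)^{-1}\Phi$. As in the proof of the Eynard--Mehta theorem \cite{BR}, the average is
\[
\det\big(1+\Psi^T\varphi(1-W\varphi)^{-1}\Phi\big)=\det\big(1+(\Phi\Psi^T-W)\varphi\big).
\]
Writing the sum over $\lambda$ as an integral over $\C$, and bending $\tau+i\R$ to $\C'$, we find $\Phi\Psi^T-W=\K^N$.

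Gauss's formula $\Gamma_d\to\Gamma$ and the reflection formula give $f_s^N\to f_s$. To dominate the integrand, fix $\Im y\ne0$. For $\Re y\ge1$, the bound $|1+y/j|\le\exp(\Re y/j+(\Im y)^2/2j^2)$ gives $|1/\Gamma_d(y)|\le C^{|y|}$. For $\Re y=-x$ with $1\le x\le d-1$,
\[
|\Gamma_d(y)|=\Big|\frac{\Gamma(y)\Gamma(d)d^y}{\Gamma(d+y)}\Big|\le C\frac{\Gamma(d)d^{-x}}{\Gamma(d-x)}\le C,
\]
and $|\Gamma_d(y)|$ decreases in $x$ for $x\ge d-1$. The sines are bounded above and below on the horizontal parts of the contours. The factor $\Gamma(1+(\zeta-\beta_p)/\theta_p)$ on $\C'$, and its reciprocal on $\C$, decay faster than any exponential. Hence $\K^N\to\K$.

It remains to compute $c$. For small $z>0$,
\[
\E\sum_j(x^p_j)^z=\sigma_0^{-z}\sum_\lambda\int\Psi_{\lambda,p}\,e^{zv}\,\Phi_{\lambda,p}
=\frac{N^{-z/\theta_p}}z\oint\frac{d\zeta}{2\pi i}\frac{\Gamma(1+\frac{\zeta+z-\beta_p}{\theta_p})}{\Gamma(1+\frac{\zeta-\beta_p}{\theta_p})}\prod_{\lambda\in P_p}\Big(1+\frac z{\zeta-\lambda}\Big).
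\]
Take the rectangle with sides $\Im\zeta=\pm N$, $\Re\zeta=(p+1)N$ and $\Re\zeta=\tau_0$, where $\beta_p-\theta_p<\tau_0<\min_{r<p}\beta_r-z$. On its left side each factor of the product has modulus at most $1$. Put $\zeta=Nw$ and use dominated convergence. The same bound for a larger $z$ gives uniform integrability. Thus
\[
\int x^z\,d\mu_p=\frac1z\oint\frac{dw}{2\pi i}\Big(\frac w{\theta_p}\Big)^{z/\theta_p}\prod_{r<p}\Big(\frac w{w-r-1}\Big)^{z/\theta_r},
\]
where the loop starts and ends at $0$ and encircles $(0,p]$.

Both sides continue analytically to $\Re z>-\kappa$. Let $\Lambda_0=\theta_p^{1/\theta_p}\prod_{r<p}(r+1)^{1/\theta_r}$. Near $w=0$ the integrand is $\Lambda_0^{-z}w^{z/\theta_p}(-w)^{zT_p}(1+O(w))$. So as $z\downarrow-\kappa$ the right side is asymptotic to
\[
\frac{\Lambda_0^{-z}\sin(\pi zT_p)}{\pi z(1+z/\kappa)}\sim\frac{\Lambda_0^\kappa\sin\psi_p}{\pi(z+\kappa)}.
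\]
By \eqref{c}, $(z+\kappa)$ times the left side tends to $\kappa cb_p$. Hence $c=(\Lambda_0/\Theta)^\kappa$, which is the claim.
\end{proof}

\subsection{Monotonicity and convexity --- from the global scale to the hard edge}\label{s:mono}

Order the points of each level increasingly. Given a large $M$, call the point $u^s_j$ \emph{inner} if $j\le b_sM$, and \emph{outer} otherwise. Given outer positions $\xi$, the inner points have density proportional to
\begin{equation}\label{cond}
\prod_{\text{inner pairs}}e^{-E_{st}(u^s_i,u^t_j)}\prod_{\rm inner}\omega_s(u^s_i)\prod_{\text{inner, outer}}e^{J_{st}(u^s_i-\xi^t_j)} .
\end{equation}
Here $\omega_s$ is the weight in the variable $u$. The domain is the chamber in which the inner points of each level are ordered and lie below the outer points of that level.

\begin{lemma}\label{mono}
For any weights, the law \eqref{cond} is stochastically increasing in $\xi$.
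\end{lemma}

\begin{proof}
Including the order constraints, \eqref{cond} is a product of functions of one variable and log-concave functions of a difference of two variables. It is therefore log-supermodular in $(u,\xi)$. For $\xi\ge\xi'$, the two densities satisfy $P_\xi(u\vee u')P_{\xi'}(u\wedge u')\ge P_\xi(u)P_{\xi'}(u')$. By the Holley--Preston theorem \cite[Theorem 2.2]{KR}, this implies that $P_\xi$ stochastically dominates $P_{\xi'}$.
\end{proof}

Put $\bu^s_j=\kappa^{-1}\log(j/b_s)$ for all $j\ge1$. Let $\nu_M\propto e^{-H_M}$ be the law \eqref{cond} with $\omega_s(u)=e^{(a_s+1)u}$, and with infinitely many outer points $\xi^s_j=\bu^s_j$, $j>b_sM$. The product converges because $\theta_*>\kappa$. The function $H_M$ is convex. By \eqref{H} and \eqref{coer} it grows at least linearly at infinity, and it is infinite on the boundary of the chamber. So it has a minimum $H_*$. The law $\nu_M$ does not depend on the $V_s,h_s,m_s$.

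\begin{lemma}\label{one}
For $M\ge M_0$ and $0<\delta\le\min(1,1/\kappa)$,
\[
\nu_M\big(|u^s_j-\bu^s_j|>\delta\text{ for some }s\text{ and }b_sM/2<j\le b_sM\big)\le\exp(CM-c_1\delta^3M^2).
\]
\end{lemma}

\begin{proof}
Let $d\le CM$ be the number of inner points and $u_*$ the minimiser. Convexity gives $H_M((u+u_*)/2)\le(H_M(u)+H_*)/2$. Integrating, we get $\int e^{(H_M-H_*)/2}\,d\nu_M\le2^d$. It is thus enough to show that $H_M-H_*\ge c_1\delta^3M^2-CM$ on the event in question.

We first check that each component of $\nabla H_M(\bu)$ is $O(1)$. The $(s,i)$ component is $-(a_s+1)-\sum_{(t,j)\ne(s,i)}J'_{st}(\bu^s_i-\bu^t_j)$. With $y=j/i$, the summands are made up of
\[
\frac{\theta}{1-y^{\theta/\kappa}}\quad(t=s),\qquad -\frac{\theta}{1+(yb_s/b_t)^{\theta/\kappa}}\quad(t=s\pm1),
\]
where $\theta$ is the parameter of the relevant link. Subtract $\kappa\one_{y<2}/(1-y)$ from the first function. By symmetry, this changes neither its sum over $j\ne i$ nor its principal value integral. Both functions are now integrable and of bounded variation, so each sum is $i$ times the integral over $(0,\infty)$, up to $O(1)$. The integrals are $\pi\kappa\cot(\pi\kappa/\theta)$ and $-\pi\kappa b_t/(b_s\sin(\pi\kappa/\theta))$. Their total vanishes by \eqref{null}.

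Write $u=\bu+w$, with $w=0$ at the outer points. Let $w'$ be $w$ truncated to $[-\delta,\delta]$, and let $w''=w-w'$. For any two points, the differences of $w'$ and of $w''$ have the same sign. Hence $\bu+w'$ and $\bu+w''$ lie in the chamber. A convex function $\phi$ satisfies $\phi(x+y+z)-\phi(x+z)\ge\phi(x+y)-\phi(x)$ when $yz\ge0$. Applying this to each pair,
\[
H_M(u)-H_*\ge H_M(u)-H_M(\bu+w'')\ge H_M(\bu+w')-H_M(\bu).
\]
Expand the last difference to second order. The linear term is $O(M)$. In the remainder, keep only the pairs on a common level with $b_sM/4<i\le b_sM<j\le2b_sM$. Their separations stay bounded, so $-J_{ss}''\ge c_1$ for them. This gives
\[
H_M(u)-H_*\ge-CM+c_1M\sum_s\sum_{b_sM/4<i\le b_sM}(w'^{\,s}_i)^2 .
\]
Let $b_sM/2<j\le b_sM$. If $w^s_j>\delta$, the ordering forces $w^s_i>\delta/2$ for $j\le i\le je^{\kappa\delta/2}$, and in particular these points are inner. If $w^s_j<-\delta$, then $w^s_i<-\delta/2$ for $je^{-\kappa\delta/2}\le i\le j$. In both cases at least $c_1\delta M$ terms of the sum are at least $\delta^2/4$.
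\end{proof}

\begin{proposition}\label{ind}
Assume (A1)--(A3). Let $c'>c$ and $0<\delta<1$, and use the variables $u=\log((c'N)^{1/\kappa}x)$. There are $\epsilon,\epsilon_1,c_2,M_0>0$ such that, for large $N$ and $M_0\le M\le\epsilon N$,
\begin{equation}\label{rig}
\Pr\big(u^s_j\ge\bu^s_j-\delta\text{ for all }s\text{ and }b_sM<j\le b_s\epsilon_1N\big)\ge1-e^{-M^{3/2}}-e^{-c_2N^2}.
\end{equation}
For fixed $M\ge M_0$, and any increasing function $\varphi$ of the inner points with values in $[0,1]$,
\begin{equation}\label{low}
\liminf_{N\to\infty}\E\varphi(u)\ge\int\varphi(u-\delta)\,d\nu_M-e^{-M^{3/2}} .
\end{equation}
If instead $0<c'<c$, then for large fixed $M$ we have $\limsup\E\varphi(u)\le\int\varphi(u+\delta)\,d\nu_M+e^{-M^{3/2}}$.
\end{proposition}

\begin{proof}
We may assume $\gamma\le\theta_*$. Put $\eta=\gamma/\kappa-1>0$. Fix $c<c''<c'$. By \eqref{c}, choose $\epsilon_1$ so that $b_s\epsilon_1<m_s$, and $\mu_s([0,x])\le c''b_sx^\kappa$ for $x^\kappa\le\epsilon_1/c'$. Put $j_s=\lfloor b_s\epsilon_1N\rfloor$. Let $\mathcal A(M,D)$ be the event that $u^s_j\ge\bu^s_j-D$ for all $s$ and $b_sM<j\le j_s$. For each fixed $\epsilon<\epsilon_1$, Proposition \ref{ldp} shows that $\mathcal A(\epsilon N/2,0)$ has probability at least $1-e^{-c_2N^2}$. The constants $C,C_1$ below do not depend on $\epsilon$, once it is small.

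Let $M_0\le M\le\epsilon N$ and $0\le D\le1$. Condition on outer points lying in $\mathcal A(M,D)$. By Lemma \ref{mono}, the inner points dominate those with the boundary data
\[
\xi^s_j=\bu^s_{\min(j,j_s)}-D,\qquad b_sM<j\le N_s.
\]
After a shift by $D$, the latter have the law $\nu_M$ reweighted by $\prod_{\rm inner}e^{-\mathcal V_s(u^s_i)}$, where
\[
\mathcal V_s(u)=NV_s(x)-\log h_s(x)-\sum_t\sum_{j_t<j\le N_t}J_{st}(u-\xi^t_j-D)+\sum_t\sum_{j>j_t}J_{st}(u-\bu^t_j)
\]
and $x=e^{u-D}(c'N)^{-1/\kappa}$. In the chamber, $e^{\kappa u}\le CM$. So (A3) bounds the first term by $CN(M/N)^{\gamma/\kappa}$, and both sums are at most $CN(M/N)^{\theta_*/\kappa}$. Thus
\begin{equation}\label{pert}
|\mathcal V_s|\le CM(M/N)^\eta+|\log h_s(x)| .
\end{equation}
The reweighting therefore multiplies probabilities by at most $\exp(CM^2(M/N)^\eta+CM)$.

Apply Lemma \ref{one} with
\[
\delta_M=C_1\big((M/N)^\eta+M^{-1/2}\big)^{1/3}
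\]
and $C_1$ large. It shows that, given $\mathcal A(M,D)$, the event $\mathcal A(M/2,D+\delta_M)$ fails with probability at most $e^{-M^{3/2}}$.

Use this at the scales $2^iM$, $i\ge1$, starting from the largest one not exceeding $\epsilon N$. The sum of the corresponding $\delta_{2^iM}$ is at most $C(\epsilon^{\eta/3}+M_0^{-1/6})$. This is less than $\min(\delta,1/\kappa)$ for small $\epsilon$ and large $M_0$. The failure probabilities add up to at most $e^{-M^{3/2}}$. This proves \eqref{rig}.

For \eqref{low}, make the comparison once more, with $D=\delta$ and $M$ fixed. By \eqref{pert}, $\mathcal V_s\to0$ uniformly as $N\to\infty$.

For $c'<c$, reverse the inequalities, so that the event is $u^s_j\le\bu^s_j+D$. Use the boundary data $\xi^s_j=\bu^s_j+D$ for $j\le j_s$, and $\xi^s_j=\max(u^s_j,\bu^s_{j_s}+D)$ for $j>j_s$. The bound \eqref{pert} holds uniformly in these data, and the rest is unchanged.
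\end{proof}

\subsection{Correlation functions}\label{s:corr}

We now prove parts (ii) and (iii) of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}(ii), (iii)]
Suppose $c>0$ and put $u=\log(\sigma x)$. Let $\varphi$ be an increasing function of finitely many of the lowest points, with values in $[0,1]$. Take $c'$ close to $c$, on either side, in Proposition \ref{ind}. For every $\delta>0$ and all sufficiently large $M$, we obtain
\[
\int\varphi(u-\delta)\,d\nu_M-\delta\le\liminf\E\varphi\le\limsup\E\varphi\le\int\varphi(u+\delta)\,d\nu_M+\delta .
\]
This gives tightness of the lowest points. For Lipschitz $\varphi$, the two ends differ by $O(\delta)$. So $\lim_N\E\varphi$ and $\lim_M\int\varphi\,d\nu_M$ both exist and are equal. Such functions determine a law. The lowest points therefore converge in law, and the limit $\nu_\infty=\lim\nu_M$ is the same for every chain with $c>0$. The solvable chain is one of these.

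If $c=0$, we let $M\to\infty$ in \eqref{low}. For any $c',y>0$ this gives
\[
\liminf\Pr\big((c'N)^{1/\kappa}\min x^s_j>y\big)\ge\nu_\infty(\min e^{u^s_1}>2y).
\]
Letting $c'\to0$ and then $y\to0$ proves (iii).

Return to $c>0$, and define
\[
S=\sum_{s,j}\min(1,e^{-\theta_*u^s_j}).
\]
Take $c'=2c$ in \eqref{rig}. On that event $S\le CM$, and the outer points contribute at most $CM^{1-\theta_*/\kappa}$ to $S$. Also $S\le CN$ always. Hence
\begin{equation}\label{exp}
\limsup_{N\to\infty}\E e^{yS}<\infty\quad\text{for every }y>0,
\end{equation}
and the outer part of $S$ tends to $0$ in probability as $N\to\infty$ and then $M\to\infty$.

The integral of $\rho_N$ against a continuous compactly supported function is the mean of a sum over $k$-tuples of points. This sum is at most $CS^k$. With probability close to one it involves only inner points, and it depends continuously on them. So its mean converges to a limit which is the same for all chains. Proposition \ref{solv} identifies the limit. Thus the correlation functions converge weakly to the stated determinant.

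To make the convergence locally uniform, write, in the variables $u$,
\begin{equation}\label{rho}
\rho_N=\prod_{i}\omega_{s_i}(u_i)\prod_{i<j}e^{-E_{s_is_j}(u_i,u_j)}\int\prod_i\Pi_{s_i}(u_i)\,d\mathfrak m,
\qquad \Pi_s(u)=\prod_{(t,v)}e^{J_{st}(u-v)} .
\end{equation}
Here $\mathfrak m$ is a positive measure on the configurations of the remaining points $(t,v)$. The weights $\omega_s(u)=e^{(a_s+1)u}h_s(x)e^{-NV_s(x)}$ tend to $e^{(a_s+1)u}$ locally uniformly, by (A3). Since $e^{J_{ss}(u)}=(1-e^{\theta_{s-1}u})(1-e^{\theta_su})$, the functions $\Pi_s$ are holomorphic in the strip $\mathcal S=\{|\Im u|<\pi/(2\max\theta_r)\}$.

Fix a unit interval $\mathcal I$ and let $u$ range over a compact subset of $\mathcal S$. Then
\begin{equation}\label{har}
\log|e^{J_{st}(u-v)}|-\int_{\mathcal I}J_{st}(y-v)\,dy\le C\min(1,e^{-\theta_*v})\qquad(v\in\R).
\end{equation}
Indeed, both terms are $-L_{st}v+O(1)$ as $v\to-\infty$, and both are $O(e^{-\theta_*v})$ as $v\to\infty$. For bounded $v$, the first is bounded above and the second is bounded.

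Summing \eqref{har} and using Jensen's inequality gives $|\Pi_s(u)|\le e^{CS}\int_{\mathcal I}\Pi_s$. Use the interval $[2i,2i+1]$ for the $i$th factor in \eqref{rho}. On the product of these intervals, the prefactor in \eqref{rho} is bounded below. So the integral in \eqref{rho} is at most $C\,\E[S^ke^{CS}]$ in modulus, locally uniformly on $\mathcal S^k$. By \eqref{exp} and Montel's theorem, these integrals form a normal family. The weak limit determines every subsequential limit, and (ii) follows.
\end{proof}

\subsection{The correlation kernels}\label{s:ker}

\begin{proof}[Proof of Theorem \ref{kernel}]
By homogeneity, the quantity on the left in the theorem is the Eynard--Mehta kernel for the weights $\sigma^{a_s}w_s(X/\sigma)$. Call it $K_{st}(u,v)$, where $X=e^u$ and $Y=e^v$. For the solvable chain, let $K_{st}(u,v)$ denote $X^{-\beta_{s-1}}Y^{\beta_t-\theta_t}\K^N_{st}(X,Y)$. The two powers undo the conjugation by which the $\beta_r$ were put into the determinants in Section \ref{s:solv}. Using $\sigma_0$ in place of $\sigma$ for that chain does not affect any limit.

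First let $s\le t$. Factor $\Pi_l=\Pi_l^-\Pi_l^+$, where $\Pi_l^-$ collects the factors from link $l-1$ and $\Pi_l^+$ those from link $l$. Consider the correlation function of one point $y_l$ on each level $l=s,\dots,t$. Normalise $\mathfrak m$ in \eqref{rho} so that this function is
\[
\int\mathcal D(y)\,d\mathfrak m,\qquad \mathcal D(y)=\prod_{l=s}^t\omega_l(y_l)\Pi_l(y_l)\prod_{r=s}^{t-1}C_r(e^{y_r},e^{y_{r+1}}).
\]
We claim that, for equal sizes and for the solvable chain,
\begin{equation}\label{def}
K_{st}(u,v)=\int\Pi_s^-(u)\Pi_t^+(v)\,d\mathfrak m .
\end{equation}

Write the PDF as a product of determinants, with the $y_l$ in first position. For $s\le r<t$, the determinant of link $r$ equals $C_r(e^{y_r},e^{y_{r+1}})\Pi_r^+(y_r)\Pi^-_{r+1}(y_{r+1})$ times its minor without the first row and column. So the right side of \eqref{def} is the integral of the product of determinants in which these minors are used, and in which $y_s,y_t$ are replaced by $u,v$ in links $s-1,t$.

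Integrate the levels in order by Andr\'eief's formula. The levels below $s$ give the determinant of the $\Phi_{j,s}$, which we expand along the column belonging to $u$. In the term containing $\Phi_{j,s}(u)$, the other functions are carried on to level $t$. There a point mass at $v$ takes the place of $\Phi_{j,t}$. The final determinant is that of the identity matrix with row $j$ replaced by $(\Psi_{i,t}(v))_i$, and so equals $\Psi_{j,t}(v)$. Summing over $j$ proves \eqref{def}.

Let $\chi\ge0$ be continuous and compactly supported, with $\chi=1$ on the unit cube. Then \eqref{def} can be written as
\begin{equation}\label{mean}
K_{st}(u,v)=\E\sum_y\chi(y)\,\frac{\Pi_s^-(u)\Pi_t^+(v)}{\int\chi(y')\mathcal D(y')\,dy'} .
\end{equation}
The sum is over the choices $y$ of one point from each of the levels $s,\dots,t$, and the products are formed from the other points.

As one of those other points tends to $-\infty$, its factors in $\Pi_s^-\Pi_t^+$ and in $\prod_{l=s}^t\Pi_l$ have the same exponential rate. So the argument for \eqref{har} bounds the ratio in \eqref{mean} by $Ce^{CS}$, locally uniformly on $\mathcal S^2$. Omitting the outer points changes the ratio by a factor which tends to $1$ with the outer part of $S$. What is left depends continuously on the inner points, and the $\omega_l$ converge. By \eqref{exp} and the convergence in law of the lowest points, $K_{st}(u,v)$ has the same limit as for the solvable chain. Proposition \ref{solv} gives that limit, and by Vitali's theorem the convergence is locally uniform on $\mathcal S^2$.

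Now let $s>t$. The function $K_{st}$ is holomorphic on $\mathcal S^2$, and
\[
K_{st}(u,v)K_{ts}(v,u)=K_{ss}(u,u)K_{tt}(v,v)-\frac{\rho_N(s,u;t,v)}{\omega_s(u)\omega_t(v)} .
\]
By the preceding case and Section \ref{s:corr}, the right side converges locally uniformly on $\mathcal S^2$ to the corresponding expression in $\K$. The limit of $K_{ts}$ is not identically zero. Indeed, applying $X\partial_X+Y\partial_Y$ to \eqref{fox} gives a product of two H-functions, each with a non-zero leading residue. Around any point of $\mathcal S^2$, choose a small circle in a complex line which avoids the zeros of this limit. On it, and on its nearby translates, we may divide, so $K_{st}$ converges uniformly there. The maximum principle finishes the proof.
\end{proof}

\section{$\theta$-deformed Bures ensemble with general weight}\label{s:bures}

Consider \eqref{bures} with $w(x)=x^ah(x)e^{-NV(x)}$, where $a>-1$ and $h,V$ are as in Section 2. Suppose that
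\[
\liminf_{x\to\infty}\frac{V(x)}{\log x}>\theta,\qquad |V(x)|\le Cx^\gamma\ \text{ on }[0,1]\text{ for some }\gamma>\kappa=\frac\theta{\theta+2}.
\]
Associate with it the chain with $p=2$, parameters $(\theta,1,\theta)$, sizes $N_1=N_2=N$, and weights $w_1=w$ and $w_2=xw$. This chain satisfies (A1)--(A3). Its energy is symmetric in the two levels, so $\mu_1=\mu_2=:\mu$.

The following identity is due to \cite{BGS09,FK} for $\theta=1$ and to \cite{FL} for general $\theta$. We recall the proof, since we need it for arbitrary weights.

\begin{lemma}\label{sup}
The union of the two levels of the associated chain has the law of the union of two independent copies of \eqref{bures}.
\end{lemma}

\begin{proof}
For $0\le i,j<N$ put
\[
v_j=\int x^{\theta j}w(x)\,dx,\qquad A_{ij}=\iint\frac{y-x}{y+x}x^{\theta i}y^{\theta j}w(x)w(y)\,dx\,dy .
\]
Use Schur's Pfaffian identity and de Bruijn's formula \cite{dB}. The integral of \eqref{bures} over ordered points is then the Pfaffian of $A$, bordered by $v$ if $N$ is odd. For either parity, its square is $\det(A+vv^T)$. Since $\frac{y-x}{y+x}+1=\frac{2y}{x+y}$, Andr\'eief's formula shows that this determinant is $2^N$ times the corresponding integral for the chain. Now replace $w$ by $(1+\varphi)w$. The generating functional of the union of the two levels is seen to be the square of that of \eqref{bures}.
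\end{proof}

\begin{theorem}\label{thmB}
The empirical measure of \eqref{bures} converges in probability to $\mu$. There is $c\in[0,\infty)$, positive if $V$ attains its minimum at $0$, such that
\[
\mu([0,x])=(c+o(1))\,\frac{\theta^{2/(\theta+2)}}{\pi\kappa}\sin\Big(\frac\pi{\theta+2}\Big)x^\kappa,\qquad x\to0 .
\]
If $c=0$, then $N^{1+2/\theta}\min_jx_j\to\infty$ in probability. If $c>0$, put $\sigma=(cN)^{1+2/\theta}$. Then the correlation functions satisfy, locally uniformly on $(0,\infty)^k$,
\[
\lim_{N\to\infty}\sigma^{-k}\rho^B_N\Big(\frac{X_1}\sigma,\dots,\frac{X_k}\sigma\Big)=\frac1{X_1\cdots X_k}\sum_{P\in S_k}{\rm sgn}\,P\prod_{(i_1\cdots i_l)}\frac12{\rm Tr}\big[\K(X_{i_1},X_{i_2})\cdots\K(X_{i_l},X_{i_1})\big].
\]
The product is over the cycles of $P$, and $\K$ is the $2\times2$ matrix \eqref{K} with $(a_1,a_2)=(a,a+1)$. In particular, the limit is the same as in the Laguerre case treated in \cite{FL}.
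\end{theorem}

\begin{proof}
By Lemma \ref{sup}, the mean and variance of a linear statistic of \eqref{bures} are half those for the union of the two levels. Likewise, the probability that an interval is empty is the square root of that for the union. So Theorem \ref{main}(i) and (iii) give the first three assertions.

The lemma also shows that the cluster functions of \eqref{bures} are half those of the union. Correlation functions and cluster functions are polynomials in each other, so the cluster functions converge locally uniformly by Theorem \ref{main}(ii). For the determinantal limit, the $l$-point cluster function is the signed sum over $l$-cycles of the corresponding products of kernels. Summing over the levels of the points produces the traces.
\end{proof}

\section{Conclusion and discussion}

We have shown that the Fox H limits found in \cite{FL} for Laguerre weights hold for general weights, and for chains of any length. The potentials enter only through the constant $c$ in \eqref{c}. For $p=1$, Theorem \ref{kernel} extends hard edge universality of the Muttalib--Borodin ensemble to non-analytic potentials, with no condition on the support of the equilibrium measure.

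Two borderline questions are left open. When $c=0$ we have shown only that the scale $N^{-1/\kappa}$ is empty. The critical behaviour as the hard edge turns into a soft edge requires a different scaling. When $V_s(x)$ is of exact order $x^\kappa$, Remark \ref{sharp} shows that \eqref{c} can fail, and we have not determined the local limit in that case.

\small
\begin{thebibliography}{99}

\bibitem{BKM} J.~Baslingker, M.~Krishnapur and M.~Madiman, \emph{Log-concavity in one-dimensional Coulomb gases and related ensembles}, arXiv:2412.15116.

\bibitem{BG} G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields \textbf{108} (1997), 517--542.

\bibitem{BB} M.~Bertola and T.~Bothner, \emph{Universality conjecture and results for a model of several coupled positive-definite matrices}, Commun. Math. Phys. \textbf{337} (2015), 1077--1141; arXiv:1407.2597.

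\bibitem{BGS09} M.~Bertola, M.~Gekhtman and J.~Szmigielski, \emph{The Cauchy two-matrix model}, Commun. Math. Phys. \textbf{287} (2009), 983--1014.

\bibitem{BGS13} M.~Bertola, M.~Gekhtman and J.~Szmigielski, \emph{Strong asymptotics for Cauchy biorthogonal polynomials with application to the Cauchy two-matrix model}, arXiv:1206.3199.

\bibitem{BGS14} M.~Bertola, M.~Gekhtman and J.~Szmigielski, \emph{Cauchy--Laguerre two-matrix model and the Meijer-G random point field}, Commun. Math. Phys. \textbf{326} (2014), 111--144.

\bibitem{Bor} A.~Borodin, \emph{Biorthogonal ensembles}, Nucl. Phys. B \textbf{536} (1998), 704--732.

\bibitem{BR} A.~Borodin and E.~M.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{BEY} P.~Bourgade, L.~Erd\H os and H.-T.~Yau, \emph{Universality of general $\beta$-ensembles}, Duke Math. J. \textbf{163} (2014), 1127--1190.

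\bibitem{dB} N.~G.~de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.

\bibitem{CH} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem{EM} B.~Eynard and M.~L.~Mehta, \emph{Matrices coupled in a chain: I. Eigenvalue correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

\bibitem{FK} P.~J.~Forrester and M.~Kieburg, \emph{Relating the Bures measure to the Cauchy two-matrix model}, Commun. Math. Phys. \textbf{342} (2016), 151--187.

\bibitem{FL} P.~J.~Forrester and S.-H.~Li, \emph{Fox H-kernel and $\theta$-deformation of the Cauchy two-matrix model and Bures ensemble}, arXiv:1811.03183.

\bibitem{KR} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I}, J. Multivariate Anal. \textbf{10} (1980), 467--498.

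\bibitem{KM} A.~B.~J.~Kuijlaars and L.~D.~Molag, \emph{The local universality of Muttalib--Borodin biorthogonal ensembles with parameter $\theta=\frac12$}, Nonlinearity \textbf{32} (2019), 3023--3081.

\bibitem{Mo} L.~D.~Molag, \emph{The local universality of Muttalib--Borodin ensembles when the parameter $\theta$ is the reciprocal of an integer}, Nonlinearity \textbf{34} (2021), 3485--3564.

\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic potentials with external fields}, Springer, Berlin, 1997.

\bibitem{Wa} D.~Wang, \emph{Hard edge universality of Muttalib--Borodin ensembles with real parameter $\theta$}, preprint, 2023.

\bibitem{WZ} D.~Wang and L.~Zhang, \emph{A vector Riemann--Hilbert approach to the Muttalib--Borodin ensembles}, J. Funct. Anal. \textbf{282} (2022), 109380.

\bibitem{War} S.~O.~Warnaar, \emph{A Selberg integral for the Lie algebra $A_n$}, Acta Math. \textbf{203} (2009), 269--304.

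\end{thebibliography}

\end{document}
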